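\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\tr}{\operatorname{tr}\nolimits}
\newcommand{\val}{\operatorname{val}\nolimits}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\G}{\Gamma}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ol}{\overline}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Traces and mutations of Brauer graph algebras]{Trace forms and mutations of Brauer graph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16G10, 16G20, 16E35; Secondary 13F60}
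\keywords{Brauer graph algebras, tilting complexes, trace forms, Kauer moves, Whitehead moves, triangulations}

\begin{abstract}
Marsh and Schroll showed that a Whitehead move on the dual tree of an
$m$-angulation is realised by an explicit two-term tilting complex, and that the
Brauer graph algebra of a triangulated marked surface is independent of the
triangulation up to derived equivalence. We give one short computation from which
both results follow. A Brauer graph algebra is determined by its trace form, so the
endomorphism algebra of the tilting complex can be recognised from its dimension
and the traces of paths. No relations have to be verified in the homotopy category,
and no structure theory of derived or stable equivalences is needed.
\end{abstract}

\maketitle

\section*{Introduction}

Brauer graph algebras are symmetric algebras defined by graphs drawn on oriented
surfaces, and local changes of the graph often come from tilting complexes. The
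basic example is due to Kauer~\cite{Kauer}. Marsh and Schroll~\cite{MS} related
such changes to mutation in cluster theory in two ways. They identified the flip of
a triangulation with Kauer's move, and so attached a derived equivalence class of
algebras to a marked surface. For an $m$-angulation of a disc, where mutation acts
on the dual tree by a Whitehead move, they wrote down a tilting complex and proved
that its endomorphism algebra is given by the new tree.

In both cases the work lies in identifying an endomorphism algebra. For flips this
is Kauer's theorem, which is quoted in~\cite{MS}. For Whitehead moves, the proof
in~\cite[\S4]{MS} first shows that the algebra belongs to some Brauer tree, using
results of Rickard~\cite{RickardStable} and the classification of algebras stably
equivalent to symmetric Nakayama algebras~\cite{GR}. It then finds the tree by
examining the morphism spaces for each kind of edge in turn. The same closure
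property underlies Zvonareva's treatment of all two-term tilting complexes over a
Brauer tree algebra of multiplicity one~\cite{Zvonareva}, and Aihara's
approach to Kauer's move~\cite{Aihara} rests on its analogue for symmetric special
biserial algebras. The move of a single edge is also treated
in~\cite[Appendix]{AAC}.

The closest work to ours is that of Soto~\cite{Soto}, who defined a generalized
Kauer move of an arbitrary set of edges and proved that it is realised by a tilting
mutation. Both of the moves above are of this kind. Soto's proof passes through
gentle algebras, the surface model of their derived categories, and Rickard's
theorem on trivial extensions.

In this paper we prove Soto's theorem directly, and read off the two results of
Marsh and Schroll. The statements are therefore known, and our contribution is the
proof. It starts from the fact that the ideal of relations of a Brauer graph algebra
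is the largest ideal on which its trace form vanishes. Hence a homomorphism from the
path algebra to an algebra of the correct dimension is automatically surjective,
with the correct kernel, as soon as it preserves traces. The trace of an endomorphism
of a complex can be read off from any chain map representing it, so the homotopies
which witness the relations never have to be found. Loops, multiple edges and
self-folded triangles need no separate treatment.

The ingredients are classical. The complexes are those of Okuyama and
Rickard~\cite{Okuyama}, our trace is the alternating Hattori--Stallings trace
followed by the usual symmetrising form, and the dimension count is Happel's
alternating sum formula~\cite{Happel}, a standard tool for such computations (see,
for example,~\cite{Zvonareva}). We prove what we need of these. Only two results
are quoted: Rickard's theorem that a tilting complex gives a derived equivalence
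and, for surfaces, the fact that triangulations are connected by flips. Neither is
used in identifying the endomorphism algebra.

Section~\ref{s:algebras} describes Brauer graph algebras by means of their trace
forms, and Section~\ref{s:sliding} contains the computation. We apply it to
triangulated surfaces in Section~\ref{s:surfaces} and to the dual trees of
$m$-angulations in Section~\ref{s:trees}.

\section{Brauer graph algebras}\label{s:algebras}

Throughout, $K$ is a field, modules are left modules, and paths and maps are
composed from right to left. As in the two results of~\cite{MS} under discussion,
all vertex multiplicities are equal to $1$.

\subsection{Quivers and relations}

A \emph{ribbon graph} $\G$ is a finite set of half-edges with a fixed-point-free
involution $h\mapsto\ol h$ and a permutation $\sigma$. Its edges are the pairs
$\{h,\ol h\}$ and its vertices are the orbits of $\sigma$. We write $v(h)$ for the
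vertex of $h$, and picture $\sigma h$ as the next half-edge anticlockwise around it.

The quiver $Q$ has the edges of $\G$ as its vertices, and for each half-edge $h$ an
arrow $\alpha_h$ from the edge of $h$ to the edge of $\sigma h$. Thus $\alpha_h$ can
be followed by $\alpha_{\sigma h}$ or by $\alpha_{\ol{\sigma h}}$. We call
$\alpha_{\ol{\sigma h}}\,\alpha_h$ a \emph{turn} at the edge of $\sigma h$, and a
path without turns \emph{straight}. The \emph{full cycle} $C_h$ is the straight path
which begins with $\alpha_h$ and goes once around $v(h)$. Let $I$ be the ideal of
$KQ$ generated by the turns and the differences $C_h-C_{\ol h}$, and set
$$B_\G=KQ/I,\qquad A_\G=B_\G^{\op}.$$
Note that $\alpha_hC_h\in I$, since $\alpha_hC_{\ol h}$ contains a turn. The algebra
$A_\G$, whose arrows run clockwise, is the \emph{Brauer graph algebra}
of~\cite{MS}; the presentation given there is obtained by eliminating the redundant
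loops at leaves.

Let $P_i$ be the indecomposable projective $A_\G$-module at the edge $i$, and write
$P_h=P_{\ol h}=P_i$ if $i=\{h,\ol h\}$. Then $B_\G=\End(\bigoplus_iP_i)$, and a path
in $Q$ from $i$ to $j$ gives a map $P_i\to P_j$.

\subsection{The trace form}

Let $\tau\colon KQ\to K$ be the linear form which is $1$ on full cycles and $0$ on
all other paths. Rotations of full cycles are full cycles, so $\tau(xy)=\tau(yx)$.
For $i=\{h,\ol h\}$ put $\partial P_i=v(h)+v(\ol h)$, an element of the free abelian
group on the vertices of $\G$, and extend $\partial$ additively to direct sums. We
give this group the inner product for which the vertices are orthonormal. The
following facts are well known.

\begin{lemma}\label{l:form}
\begin{enumerate}[(a)]
\item We have $\tau(I)=0$, and the form $(x,y)\mapsto\tau(xy)$ on $B_\G$ is
non-degenerate.
\item We have $\dim\Hom(P_i,P_j)=\langle\partial P_i,\partial P_j\rangle$. In
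particular, $\dim B_\G=\sum_v\val(v)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A full cycle contains no turn and no shorter full cycle, so $\tau(I)=0$. The algebra
$B_\G$ is spanned by the set $\B$ consisting of the trivial paths, the non-trivial
proper subpaths of full cycles, and one full cycle starting at each edge. For each
$p\in\B$ there is exactly one $q\in\B$ such that $qp$ is a full cycle, and then $pq$
is one too. So $(\tau(qp))_{p,q\in\B}$ is a permutation matrix. This proves (a) and
shows that $\B$ is a basis. The elements of $\B$ from $i$ to $j$ correspond to the
pairs $(h,g)\in i\times j$ with $v(h)=v(g)$; when $i=j$, the two pairs with $h=g$
account for the trivial path and the full cycle. This gives (b).
\end{proof}

The next lemma replaces the structure theory used in earlier proofs.

\begin{lemma}\label{l:recognition}
Let $E$ be an algebra with $\dim E=\dim B_\G$, and let $\varphi\colon KQ\to E$ be an
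algebra homomorphism. If $t\varphi=\tau$ for some linear form $t$ on $E$, then
$\varphi$ induces an isomorphism $B_\G\cong E$.
\end{lemma}

\begin{proof}
If $\varphi(x)=0$, then $\tau(xy)=t\varphi(xy)=0$ for all $y$, so $x\in I$ by
Lemma~\ref{l:form}(a). Hence $\dim E\geq\dim KQ/\ker\varphi\geq\dim KQ/I=\dim E$.
Both inequalities are equalities, so $\varphi$ is onto and $\ker\varphi=I$.
\end{proof}

An endomorphism $u$ of a finite direct sum of modules $P_i$ is a matrix over $B_\G$.
Let $\tr u$ be the sum of the values of $\tau$ on its diagonal entries. For maps
$u\colon P\to P'$ and $s\colon P'\to P$ between such sums we have
$\tr(su)=\tr(us)$, and this pairing is non-degenerate by Lemma~\ref{l:form}(a).
If $T=(T^{-1}\xrightarrow{d}T^0)$ is a complex of such sums and $u$ is a chain
endomorphism of $T$, put
\begin{equation}\label{e:trace}
t(u)=\tr u^0-\tr u^{-1}.
\end{equation}
Since $\tr(ds)=\tr(sd)$, this vanishes on null-homotopic maps. So $t$ is a linear
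form on the endomorphism algebra $\End(T)$ in the homotopy category, and
$t(uu')=t(u'u)$.

\section{Sliding edges}\label{s:sliding}

Choose any set of edges of $\G$. We call these edges, and their half-edges,
\emph{moving}, and all others \emph{fixed}. A vertex is \emph{free} if all its
half-edges are moving. For a fixed half-edge $f$, let $R(f)$ be the maximal run of
consecutive moving half-edges immediately preceding $f$; it may be empty. A moving
half-edge either lies at a free vertex or belongs to exactly one run.

\begin{definition}[Soto's generalized Kauer move \cite{Soto}]
The ribbon graph $\G'$ is obtained from $\G$ by removing all the runs and then, for
each fixed half-edge $f$, inserting $R(f)$ in its original order immediately after
$\ol f$.
\end{definition}

In other words, each run slides along the fixed edge in front of it. The free
vertices, and the cyclic order of the fixed half-edges at each vertex, are
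unchanged. We use primes for the data $\sigma',v',Q',\alpha',\tau'$ belonging to $\G'$.

For $h\in R(f)$, put $U_h=P_f$ and let
$d_h=\alpha_{\sigma^{-1}f}\cdots\alpha_{\sigma h}\alpha_h\colon P_h\to U_h$ be the
path along the run from $h$ to $f$. For $h$ at a free vertex, put $U_h=0$ and
$d_h=0$. Define a complex $T=\bigoplus_iT_i$ in degrees $-1$ and $0$, with
differential $d$, by
$$
T_i=\begin{cases}
\ 0\longrightarrow P_i, & \text{if $i$ is fixed;}\\[2pt]
\ P_i\xrightarrow{\ (d_h,\,d_{\ol h})\ }U_h\oplus U_{\ol h}, &
\text{if $i=\{h,\ol h\}$ is moving.}
\end{cases}
$$

Recall that a bounded complex $T$ of finitely generated projective $A$-modules is
\emph{tilting} if $\Hom(T,T[n])=0$ for $n\neq0$ and the summands of $T$ generate the
homotopy category of such complexes. In that case $A$ and $\End(T)^{\op}$ are
derived equivalent, by Rickard's theorem~\cite{RickardMorita}.

\begin{theorem}\label{t:slide}
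The complex $T$ is tilting, and $\End(T)^{\op}\cong A_{\G'}$, with $T_i$
corresponding to the edge $i$. Hence $A_\G$ and $A_{\G'}$ are derived equivalent.
\end{theorem}

\begin{proof}
We show that $T$ is tilting, and then check the hypotheses of
Lemma~\ref{l:recognition} for $\G'$, $E=\End(T)$ and the form~\eqref{e:trace}.

\smallskip
\emph{Step 1: $T$ is tilting.}
A straight path from a moving edge to a fixed edge begins with some $d_h$. So every
map $s\colon T^{-1}\to T^0$ factors as $s=s_0d$, which gives $\Hom(T,T[1])=0$. A
morphism $T\to T[-1]$ is a map $u\colon T^0\to T^{-1}$ satisfying, in particular,
$du=0$. Then $\tr(su)=\tr(s_0du)=0$ for all $s$, so $u=0$. The other non-zero shifts
give zero for reasons of degree. Finally, the summands of $T$ include the $P_i$ with
$i$ fixed, and taking cones gives the remaining $P_i$.

\smallskip
\emph{Step 2: the dimension.}
By Step 1, $\dim\End(T)$ is the Euler characteristic of the complex
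$\Hom^\bullet(T,T)$. By Lemma~\ref{l:form}(b) this is $\langle z,z\rangle$, where
$z=\partial T^0-\partial T^{-1}$. We compute $z$ one half-edge at a time. A fixed
half-edge $h$ contributes $v(h)=v'(h)$. A half-edge $h\in R(f)$ contributes
$\partial P_f-v(h)=v(\ol f)=v'(h)$. A half-edge $h$ at a free vertex contributes
$-v(h)=-v'(h)$. Thus $z=\sum_v\pm\val'(v)\,v$, and
$$\dim\End(T)=\sum_v\val'(v)^2=\dim B_{\G'}.$$

\smallskip
\emph{Step 3: the homomorphism $\varphi\colon KQ'\to\End(T)$.}
Send the trivial path at $i$ to the identity of $T_i$. For a fixed half-edge $f$,
let $f^+$ be the next fixed half-edge around $v(f)$, possibly $f$ itself. Let $p_f$
and $p'_f$ be the non-trivial straight paths in $Q$ and $Q'$ which run around $v(f)$
from $f$ until they first reach $f^+$. If $R(\ol f)=(h_1,\dots,h_k)$, then $p'_f$
passes through $f,h_1,\dots,h_k,f^+$, and each $U_{h_r}$ equals $P_f$. Send the
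$k+1$ arrows of $p'_f$ to the maps between consecutive columns of
$$
\xymatrix@C=3em{
0 \ar[r]\ar[d] & P_{h_1} \ar[r]^-{\alpha_{h_1}} \ar[d]^{d_{h_1}} &
\cdots \ar[r]^-{\alpha_{h_{k-1}}} & P_{h_k} \ar[r] \ar[d]^{d_{h_k}} & 0 \ar[d] \\
P_f \ar[r]^-{1} & U_{h_1} \ar[r]^-{1} & \cdots \ar[r]^-{1} &
U_{h_k} \ar[r]^-{p_f} & P_{f^+}.
}
$$
The column of $h_r$ stands for the summand of $T$ at its edge. The term
$U_{\ol{h_r}}$ is not drawn, and all components into or out of it are zero. If $k=0$
there is just the map $p_f\colon P_f\to P_{f^+}$.

The remaining arrows $\alpha'_h$ lie at free vertices. Send such an arrow to
$\pm\alpha_h$ in degree $-1$ and to zero in degree $0$, choosing the minus sign for
exactly one $h$ at each free vertex.

All of these are chain maps. Indeed, $d_{h_r}=d_{h_{r+1}}\alpha_{h_r}$, while
$p_fd_{h_k}$ and the composites $d_{\ol{\sigma h}}\,\alpha_h$ (for $h$ and $\sigma h$
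moving) vanish, because of a turn or because $U_{\ol{\sigma h}}=0$.

\smallskip
\emph{Step 4: $t\varphi(w)=\tau'(w)$ for every path $w$ in $Q'$.}
Both sides vanish unless $w$ is non-trivial and closed, and both are then unchanged
by rotating $w$.

Suppose that $w$ visits only moving edges. The entries of $\varphi(w)^0$ are zeros
and identity maps, so $\tr\varphi(w)^0=0$. The map $\varphi(w)^{-1}$ in degree $-1$
is, up to sign, the path $w$ with its primes removed. In either quiver, this path is
a full cycle exactly when it goes once around a free vertex, and then the sign is
minus. So $t\varphi(w)=\tau'(w)$.

Otherwise we may rotate $w$ to start at a fixed edge, so that
$t\varphi(w)=\tau(\varphi(w)^0)$. If $w$ turns at a moving edge $\{h,\ol h\}$, then
$\tau'(w)=0$. Also $\varphi(w)^0=0$, since the map arriving at $h$ lands in $U_h$
and the map leaving from $\ol h$ kills $U_h$. If there is no such turn, then
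$$w=p'_{f_n}\cdots p'_{f_1}\qquad\text{and}\qquad
\varphi(w)^0=p_{f_n}\cdots p_{f_1}$$
for some fixed half-edges $f_1,\dots,f_n$. Each of these products is a full cycle
exactly when $f_1,\dots,f_n$ lists the fixed half-edges at one vertex, once each and
in cyclic order. So again $t\varphi(w)=\tau'(w)$.

\smallskip
Lemma~\ref{l:recognition} now gives $\End(T)\cong B_{\G'}=A_{\G'}^{\op}$.
\end{proof}

\section{Triangulations of marked surfaces}\label{s:surfaces}

Let $S$ be a compact oriented surface, with or without boundary, and let $M$ be a
finite set of points meeting every component of $S$ and of its boundary. We consider
ideal triangulations $\T$ with vertex set $M$, allowing self-folded triangles. The
arcs and boundary segments of $\T$ form a ribbon graph, with Brauer graph algebra
$A_\T$. An arc lying in two distinct triangles can be \emph{flipped}, that is,
replaced by the other diagonal of the quadrilateral they form. It is a classical
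fact that any two triangulations of $(S,M)$ are related, up to isotopy, by a finite
sequence of flips~\cite{Hatcher} (see also~\cite[Prop.\ 3.8]{FST}).

\begin{theorem}[{\cite[\S2]{MS}}]\label{t:surface}
The algebras $A_\T$, for $\T$ a triangulation of $(S,M)$, are all derived equivalent.
\end{theorem}

\begin{proof}
It is enough to consider the flip of an arc $a=\{h,\ol h\}$. Take $a$ to be the only
moving edge. It occurs once as a side of each of the two adjacent triangles. The
half-edges $h$ and $f=\sigma h$ bound a corner of one of them, so $f$ is fixed, and
likewise $\sigma\ol h$ is fixed. The non-empty runs are therefore $R(\sigma h)=(h)$
and $R(\sigma\ol h)=(\ol h)$. The move places $h$ immediately after $\ol f$, which is
in the corner of the same triangle opposite to $a$. It does the same for $\ol h$ in
the other triangle. Hence $\G'$ is the ribbon graph of the flipped triangulation, and
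Theorem~\ref{t:slide} applies.
\end{proof}

\section{The dual tree of an $m$-angulation}\label{s:trees}

Let $\G$ be a tree embedded in the plane, and let $a$ be an edge whose endpoints $X$
and $Y$ are not leaves. List the edges in clockwise order as
$$a,b,x_1,\dots,x_r\ \text{ at } X,\qquad a,c,y_1,\dots,y_s\ \text{ at } Y.$$
Let $G_b$ consist of $b$ and all the edges separated from $a$ by $b$, and define
$G_c$ similarly. The \emph{dual Kauer move} of~\cite{MS}, or Whitehead move, at $a$
carries $G_b$ and $G_c$ to the opposite ends of $a$. It produces the tree
$\mu_a^*(\G)$ with clockwise orders
$$a,x_1,\dots,x_r,c\ \text{ at } X,\qquad a,y_1,\dots,y_s,b\ \text{ at } Y,$$
and the same orders as $\G$ elsewhere.

In~\cite{MS}, $\G$ is the completed dual tree of an $m$-angulation of a polygon,
with a vertex for each $m$-gon and a leaf for each boundary edge. There $r=s=m-2$,
and the move describes the mutation of the diagonal crossing $a$. The complex
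considered there is $T=\bigoplus_iT_i$, where
$$
T_i=\begin{cases}
P_i\to P_a, & \text{if $i\in\{b,c\}$;}\\
P_i\to 0, & \text{if $i\in(G_b\cup G_c)\setminus\{b,c\}$;}\\
0\to P_i, & \text{otherwise,}
\end{cases}
$$
and the maps $P_b\to P_a$ and $P_c\to P_a$ are given by the arrows.

\begin{theorem}[{\cite[\S4]{MS}}]\label{t:whitehead}
The complex $T$ is tilting, and $\End(T)^{\op}\cong A_{\mu_a^*(\G)}$. In particular,
$T$ induces a derived equivalence between $A_\G$ and $A_{\mu_a^*(\G)}$.
\end{theorem}

\begin{proof}
Let the moving edges be those of $G_b\cup G_c$. All their endpoints other than $X$
and $Y$ are free. So there are just two non-empty runs: the half-edge of $b$ at $X$
and the half-edge of $c$ at $Y$, each immediately preceding $a$ in the anticlockwise
order. The move makes $b$ the anticlockwise successor of $a$ at $Y$, and $c$ the
anticlockwise successor of $a$ at $X$. Thus $\G'=\mu_a^*(\G)$, and $T$ is the complex
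of Theorem~\ref{t:slide}.
\end{proof}

\begin{remark}
Since $r$ and $s$ are arbitrary, Theorem~\ref{t:whitehead} also covers dissections
into polygons of varying sizes, an extension noted in~\cite[\S4]{MS}. Step 3 of the
proof of Theorem~\ref{t:slide} gives the isomorphism explicitly on every arrow.
\end{remark}

\end{document}
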